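\documentclass[12pt]{article}

\usepackage{algorithm,algorithmic}
\usepackage{bm}
\usepackage{float}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\ot}{\widetilde{O}}
\newcommand{\dist}{\mathrm{Dist}}
\newcommand{\sq}{\mathrm{Sq}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Testing Markov Chains by Counting Repeated Exits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cherapanamjeri and Bartlett proved that one trajectory of length $\ot(n/\epsilon^4)$ suffices to test, in polynomial time, whether a symmetric Markov chain on $n$ states equals a known chain or is $\epsilon$-far from it. Their proof decomposes the state space by a recursive sparsest cut algorithm.

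We give a short proof that uses no decomposition and no result from distribution testing. The tester keeps a weighted count of the times the trajectory leaves a state the same way it did on the previous visit. Its analysis takes one application of Chebyshev's inequality and two of Markov's, and shows that $O(n/\epsilon^2)$ steps are enough. An appendix refines the argument to the nearly optimal length $\ot(n/\epsilon)$, for arbitrary chains.
\end{abstract}

\section{Introduction}

A basic task in statistics is to check a proposed model against data. When the model is a Markov chain and the data form a single trajectory, the observer does not choose which parts of the model get checked. A row of the transition matrix is sampled only when the chain visits the corresponding state.

Daskalakis, Dikkala and Gravin \cite{DDG18} studied this problem for symmetric chains on $n$ states. Given a matrix $\bP$ and a trajectory from an unknown matrix $\bQ$, one must decide whether $\bQ=\bP$ or $\dist(\bP,\bQ)\geq\epsilon$, for the spectral distance of Definition~\ref{def:dist}. They proved a lower bound of $\Omega(n/\epsilon)$ on the trajectory length, and an upper bound that also involves the hitting time of $\bP$. Cherapanamjeri and Bartlett \cite{CB19} removed the hitting time. Their main theorem gives a polynomial time tester that uses $\ot(n/\epsilon^4)$ steps and succeeds with probability $2/3$.

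Both papers extract independent samples from the trajectory and pass them to a tester for distributions. This requires sets of states that the trajectory will cover many times. In \cite{CB19} such sets are built from a linear programming relaxation of sparsest cut, Bourgain's embedding theorem and a recursive partition. Cheeger inequalities, censored chains and hitting time estimates then show that one of the sets is covered.

We prove the theorem without asking where the trajectory goes. Each time the chain returns to a state $i$, we bet that it will move to the same state $j$ as last time. The bet pays $1/\bP_{ij}$, so its expected payoff is $1$ if $\bQ=\bP$, and is the likelihood ratio $\bQ_{ij}/\bP_{ij}$ in general. Two observations show that the total payoff separates the hypotheses:
\begin{enumerate}
  \item If $\dist(\bP,\bQ)\geq\epsilon$, the product of the likelihood ratios along the trajectory grows exponentially. Their average is therefore at least $1+\Omega(\epsilon)$.
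  \item Every observed transition is later bet on exactly once, except for the final exit from each state. So the bets reproduce the whole trajectory apart from at most $n$ steps, however badly the chain is connected.
\end{enumerate}
The only technical point is to truncate the likelihood ratio, so that neither the $n$ missing steps nor very unlikely wins can account for the gain.

\textbf{Related Work: } The only proof of the theorem that we know of is the decomposition argument of \cite{CB19}. Fried and Wolfer \cite{FW22} extend that argument to reversible chains with nearly equal stationary distributions. They use $\ot(1/(\pi_\star\epsilon^4))$ steps, where $\pi_\star$ is the least stationary probability of $\bP$. Wolfer and Watanabe \cite{WW23} reach a similar result under further assumptions by a shorter reduction, which calls \cite{CB19} as a black box. Wolfer and Kontorovich \cite{WK20} work with a different, row-by-row distance.

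Several of our ingredients are known. Testing by counting collisions is due to Goldreich and Ron \cite{GR00}. Weighting by inverse probabilities comes from Pearson's $\chi^2$ statistic, whose use in distribution testing is developed in \cite{ADK15}. Garg, Pabbaraju, Shiragur and Valiant \cite{GPSV23} show that two samples from each of many independent sources already allow sublinear testing. The sum over paths in Lemma~\ref{lem:ratio} is a truncated version of an identity of Kazakos \cite{Kaz78}, which \cite{DDG18} used to motivate their distance.

Sequential tests for Markov chains are studied in \cite{FJS25,SSABK26}, where the guarantees concern expected stopping times. Fields, Javidi and Shekhar \cite{FJS25} multiply likelihood ratios formed from a running estimate of $\bQ$. Our statistics add such ratios, and our main one estimates a row of $\bQ$ from a single observation.

\section{Preliminaries}

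Matrices and vectors are written in bold, $\bm{1}$ is the all-ones vector, $\|\cdot\|$ is the Euclidean or spectral norm, and $\rho$ is the spectral radius. For a symmetric matrix with non-negative entries, the norm, the spectral radius and the largest eigenvalue coincide. In particular, a symmetric transition matrix has norm $1$. Logarithms are natural and $\epsilon\in(0,1]$. We set $x/0=\infty$ for $x>0$, and $0/0=0$.

\begin{definition}[Distance between chains \cite{DDG18}]
\label{def:dist}
For transition matrices $\bP,\bQ$ on $[n]$, let $\sq(\bP,\bQ)$ be the matrix with entries $\sqrt{\bP_{ij}\bQ_{ij}}$, and let $\dist(\bP,\bQ)=1-\rho(\sq(\bP,\bQ))$.
\end{definition}

The observed trajectory $X_0,\dots,X_m$ has transition matrix $\bQ$ and an arbitrary, unknown initial distribution $\bm{\mu}$. Step $t\in[m]$ makes the transition $a_t=(X_{t-1},X_t)$, and we call it an \emph{exit} from $X_{t-1}$. For a matrix $\bm{M}$ and a pair $a=(i,j)$ we write $\bm{M}(a)=\bm{M}_{ij}$. Conditional expectation given $X_0,\dots,X_{t-1}$ is denoted by $\E_{t-1}$.

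\begin{definition}[Previous exit]
Let $R\subseteq[m]$ be the set of steps $t$ for which some earlier step is also an exit from $X_{t-1}$. For $t\in R$, let $t^-$ be the latest such step.
\end{definition}

Whether $t\in R$, and if so the pair $a_{t^-}$, is determined by $X_0,\dots,X_{t-1}$. The steps not of the form $t^-$ are the final exits from the various states, and hence
\begin{equation}
\label{eq:shift}
t\mapsto t^- \text{ is injective on $R$, and its image omits at most $n$ elements of $[m]$.}
\end{equation}

\section{Testing Markov Chains}

The tester computes the total payoff
\[
Z=\sum_{t=1}^m W_t,\qquad
W_t=\begin{cases}1/\bP(a_t)&\text{if $t\in R$ and $a_t=a_{t^-}$,}\\ 0&\text{otherwise,}\end{cases}
\]
and compares it with a threshold.

\begin{algorithm}[H]
\caption{Repeated Exit Test}
\label{alg:test}
\begin{algorithmic}[1]
\STATE \textbf{Input}: Trajectory $X_0,\dots,X_m$, reference matrix $\bP$, accuracy $\epsilon$
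\STATE $Z\leftarrow 0$, and $\mathrm{last}[i]\leftarrow\text{none}$ for all $i\in[n]$
\FOR{$t=1,\dots,m$}
  \STATE $(i,j)\leftarrow(X_{t-1},X_t)$
  \STATE \textbf{if} $\mathrm{last}[i]=j$ \textbf{then} $Z\leftarrow Z+1/\bP_{ij}$
  \STATE $\mathrm{last}[i]\leftarrow j$
\ENDFOR
\STATE \textbf{Return:} Accept if $Z\leq(1+\epsilon/4)m$, and Reject otherwise
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Let $\bP$ and $\bQ$ be symmetric transition matrices on $[n]$, and let $m\geq 150n/\epsilon^2$. For every initial distribution, with probability at least $2/3$, Algorithm~\ref{alg:test} accepts in the first case below and rejects in the second:
\[
\text{Case 1: }\bQ=\bP,\qquad\text{Case 2: }\dist(\bP,\bQ)\geq\epsilon.
\]
\end{theorem}

The algorithm is deterministic and makes $O(m)$ lookups and arithmetic operations. Since $Z$ is a sum of at most $m$ reciprocals of entries of $\bP$, its bit complexity on rational input is polynomial too. Thus Theorem~\ref{thm:main} contains the main theorem of \cite{CB19}, with $O(n/\epsilon^2)$ in place of $\ot(n/\epsilon^4)$. Symmetry of both matrices is a standing assumption there. So is irreducibility, which we do not need.

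\section{Proof}
\label{sec:proof}

For $\theta\geq0$ and a pair $a$ with $\bQ(a)>0$, define the truncated likelihood ratio
\[
f_\theta(a)=\min\left\{\frac{\bQ(a)}{\bP(a)+\theta},\,16\right\}.
\]
It is used only in the analysis. The two lemmas below are the two observations from the introduction.

\subsection{Likelihood Ratios and Payoffs}

\begin{lemma}
\label{lem:ratio}
Let $\bP,\bQ$ be symmetric with $\dist(\bP,\bQ)\geq\epsilon$, and let $\theta\geq0$. With probability at least $1-e^{-2}$,
\[
\sum_{t=1}^m\log f_\theta(a_t)\geq(\epsilon-4n\theta)m-4n.
\]
\end{lemma}

\begin{proof}
Consider the matrix
\[
\bm{M}=\tfrac14\bP+\tfrac14\bQ+\tfrac12\sq(\bP,\bQ)+2\theta\,\bm{1}\bm{1}^\top .
\]
By symmetry and the triangle inequality, $\|\bm{M}\|\leq1-\epsilon/2+2n\theta$.

Fix a pair $a$ with $q=\bQ(a)>0$, and put $p=\bP(a)$ and $s=(\sqrt p+\sqrt q)^2/4$. Then $s\geq q/4$ and $s^2\geq pq$, so $(s+2\theta)^2\geq s^2+4s\theta\geq q(p+\theta)$. Therefore
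\[
\bQ(a)f_\theta(a)^{-1/2}=\max\left\{\sqrt{q(p+\theta)},\,q/4\right\}\leq s+2\theta=\bm{M}(a).
\]
Multiplying along a path and summing over all paths gives
\[
\E\prod_{t=1}^m f_\theta(a_t)^{-1/2}\leq\bm{\mu}^\top\bm{M}^m\bm{1}\leq\sqrt n\,\|\bm{M}\|^m\leq\sqrt n\,e^{-(\epsilon-4n\theta)m/2}.
\]
By Markov's inequality, with probability at least $1-e^{-2}$ the product is at most $e^2$ times this bound. Take logarithms and use $\log n+4\leq4n$.
\end{proof}

\begin{lemma}
\label{lem:payoff}
Let $\theta>0$. With probability at least $1-e^{-2}$,
\[
Z\geq\sum_{t=1}^m f_\theta(a_t)-16n-\frac2\theta .
\]
\end{lemma}

\begin{proof}
Condition on $X_0,\dots,X_{t-1}$. Suppose $t\in R$, and put $p=\bP(a_{t^-})$ and $q=\bQ(a_{t^-})$. Then $W_t$ equals $1/p$ with probability $q$, and is $0$ otherwise. The inequality $e^x\geq1+x$ gives $e^{-\theta/p}\leq p/(p+\theta)$, which also holds for $p=0$. Hence
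\[
\E_{t-1}\,e^{-\theta W_t}\leq1-\frac{\theta q}{p+\theta}\leq e^{-\theta f_\theta(a_{t^-})}.
\]
Since $W_t=0$ for $t\notin R$, successive conditioning yields
\[
\E\exp\Big(\theta\sum_{t\in R}f_\theta(a_{t^-})-\theta Z\Big)\leq1 .
\]
By Markov's inequality, $Z\geq\sum_{t\in R}f_\theta(a_{t^-})-2/\theta$ with probability at least $1-e^{-2}$. By \eqref{eq:shift}, this sum is $\sum_{t=1}^m f_\theta(a_t)$ with at most $n$ terms removed, and each term is at most $16$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\textbf{Case 1: } $\bQ=\bP$. For $t\in R$ we have $\E_{t-1}W_t=1$ and $\E_{t-1}W_t^2=1/\bP(a_{t^-})$. So $Z-|R|$ is the sum of the martingale differences $W_t-\E_{t-1}W_t$. By their orthogonality and \eqref{eq:shift},
\[
\E(Z-|R|)^2\leq\E\sum_{t\in R}\frac1{\bP(a_{t^-})}\leq\E\sum_{t=1}^m\frac1{\bP(a_t)}\leq mn.
\]
The last step holds because $\E_{t-1}[1/\bP(a_t)]$ is the number of non-zero entries in row $X_{t-1}$ of $\bP$. As $|R|\leq m$, Chebyshev's inequality bounds the probability of rejection by $mn/(\epsilon m/4)^2\leq16/150$.

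\medskip
\noindent\textbf{Case 2: } $\dist(\bP,\bQ)\geq\epsilon$. Take $\theta=\epsilon/(8n)$. With probability at least $1-2e^{-2}>2/3$, the conclusions of both lemmas hold. Using $x\geq1+\log x$, we then have
\[
Z\geq m+\sum_{t=1}^m\log f_\theta(a_t)-16n-\frac{16n}\epsilon
\geq m+\frac{\epsilon m}2-\frac{36n}\epsilon
>\Big(1+\frac\epsilon4\Big)m,
\]
because $m>144n/\epsilon^2$. So the algorithm rejects. \qed

\section{Conclusion}

Identity testing without hitting times needs only a comparison of each exit from a state with the one before it. Comparing with all earlier exits does better. Appendix~\ref{app:sharp} shows that this meets the $\Omega(n/\epsilon)$ lower bound of \cite{DDG18} up to one logarithm, which answers the first open question of \cite{CB19} up to that factor. Two questions are left open by this argument:
\begin{enumerate}
  \item Do $O(n/\epsilon)$ steps suffice, with no logarithmic factor?
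  \item Is there an equally simple test when $\bP$ is itself known only through a trajectory?
\end{enumerate}

\appendix

\section{A Nearly Optimal Test for Arbitrary Chains}
\label{app:sharp}

Nothing in this appendix is used in the proof of Theorem~\ref{thm:main}.

For $t\in R$, let $\widehat q_t(j)$ be the fraction of the exits from $X_{t-1}$ before step $t$ that went to $j$. Put
\[
\widehat Z=\sum_{t\in R}\frac{\widehat q_t(X_t)}{\bP(a_t)},\qquad H=1+\log m,\qquad L=\log(16nm).
\]
Call step $t$ \emph{rare} if $\bP(a_t)<1/(16nm)$. The refined test accepts if and only if no step is rare and $\widehat Z\leq m+64nH$.

\begin{theorem}
\label{thm:sharp}
For every initial distribution, the refined test distinguishes $\bQ=\bP$ from $\dist(\bP,\bQ)\geq\epsilon$ with probability at least $2/3$ in each of the following settings:
\begin{enumerate}
  \item $\bP,\bQ$ are symmetric and $\epsilon m\geq500nH$;
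  \item $\bP,\bQ$ are arbitrary transition matrices and $\epsilon m\geq500nHL$.
\end{enumerate}
Thus $O(\frac n\epsilon\log\frac{2n}\epsilon)$ and $O(\frac n\epsilon\log^2\frac{2n}\epsilon)$ steps suffice, respectively.
\end{theorem}

Write $f=f_0$ and $F=\sum_{t=1}^m\log f(a_t)$. We prove replacements for the two lemmas of Section~\ref{sec:proof}.

\subsection{Averaging over All Earlier Exits}

\begin{lemma}
\label{lem:avg}
For arbitrary transition matrices, $\widehat Z\geq m+F-356nH$ with probability at least $13/16$. If $\bQ=\bP$, then $\widehat Z\leq m+64nH$ with probability at least $15/16$.
\end{lemma}

\begin{proof}
Sums over $j$ range over the support of the relevant row of $\bQ$. Let $\Delta_t(j)=\widehat q_t(j)-\bQ(X_{t-1},j)$ for $t\in R$, and let $\Delta_t=0$ otherwise. For every state $i$ and every fixed real function $\phi$,
\begin{equation}
\label{eq:var}
\E\sum_{t:\,X_{t-1}=i}\Big(\sum_j\Delta_t(j)\phi(j)\Big)^2\leq H\sum_j\bQ_{ij}\phi(j)^2 .
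\end{equation}
To see this, generate the chain in the classical way \cite{Bil61}: draw in advance an i.i.d.\ list from each row of $\bQ$, and let the $k$th exit from $i$ go to the $k$th entry of list $i$. At exit $k+1$, the inner sum is the centered average of $\phi$ over the first $k$ entries. That average has second moment at most $k^{-1}\sum_j\bQ_{ij}\phi(j)^2$. Summing over all $k\leq m$, whether or not exit $k+1$ occurs, gives \eqref{eq:var}.

Now put $g=f-1\in(-1,15]$ and $v_i=\sum_j\bQ_{ij}g(i,j)^2$, and define
\[
D_t=\frac{f(a_t)\Delta_t(X_t)}{\bQ(a_t)},\qquad b_t=\E_{t-1}D_t=\sum_j\Delta_t(j)g(X_{t-1},j).
\]
The last equality uses $\sum_j\Delta_t(j)=0$. Since $1/\bP(a)\geq f(a)/\bQ(a)$,
\begin{equation}
\label{eq:split}
\widehat Z\geq\sum_{t\in R}f(a_t)+\sum_{t=1}^mD_t,
\end{equation}
with equality if $\bQ=\bP$. Each of the following bounds fails with probability at most $1/16$.
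\begin{enumerate}
\item[(a)] $|\sum_t(D_t-b_t)|\leq64n\sqrt H$.

We have $\E_{t-1}D_t^2\leq256\sum_j\Delta_t(j)^2/\bQ(X_{t-1},j)$. Apply \eqref{eq:var} for each pair $(i,j)$, with $\phi$ the indicator of $j$, to get $\E\sum_tD_t^2\leq256n^2H$. Then apply Chebyshev's inequality to the martingale $\sum_t(D_t-b_t)$.

\item[(b)] $\sum_tb_t^2/v_{X_{t-1}}\leq16nH$.

Note that $b_t=0$ when $v_{X_{t-1}}=0$. By \eqref{eq:var} with $\phi=g(i,\cdot)$, the sum has expectation at most $nH$. Apply Markov's inequality.

\item[(c)] $\sum_tv_{X_{t-1}}\leq2\sum_tg(a_t)^2+450\log16$.

Since $e^{-x}\leq1-x/2$ on $[0,1]$, we have $\E_{t-1}\exp(v_{X_{t-1}}/450-g(a_t)^2/225)\leq1$. Apply Markov's inequality to the product of these exponentials.
\end{enumerate}
If $\bQ=\bP$, then $f=1$ and $b_t=0$, so (a) gives the second claim. In general, (b), (c) and the inequality $|b|\leq v/64+16b^2/v$ give
\[
\sum_t|b_t|\leq\frac1{32}\sum_tg(a_t)^2+20+256nH .
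\]
Combining this with \eqref{eq:split}, (a) and $|R|\geq m-n$, we get
\[
\widehat Z\geq m+\sum_{t=1}^m\Big(g(a_t)-\frac{g(a_t)^2}{32}\Big)-16n-64n\sqrt H-20-256nH .
\]
Finally, $x-\log(1+x)=\int_0^x\frac{u}{1+u}\,du\geq x^2/32$ for $-1<x\leq15$. So the sum is at least $F$, and the first claim follows.
\end{proof}

\subsection{Removing Symmetry}

\begin{lemma}
\label{lem:general}
Let $\bP,\bQ$ be arbitrary transition matrices with $\dist(\bP,\bQ)\geq\epsilon$, and let $m\geq n$. With probability at least $1-e^{-2}$, either some step is rare or $F\geq\epsilon m/L-8n$.
\end{lemma}

\begin{proof}
By Schur triangularization, $\bm{S}=\sq(\bP,\bQ)$ is unitarily similar to $\bm{\Lambda}+\bm{N}$, with $\bm{\Lambda}$ diagonal and $\bm{N}$ strictly upper triangular. Here $\|\bm{\Lambda}\|\leq1-\epsilon$. Also $\|\bm{N}\|$ is at most the Frobenius norm of $\bm{S}$, which is at most $\sqrt n$. In the expansion of $(\bm{\Lambda}+\bm{N})^m$, every product with $n$ or more factors $\bm{N}$ vanishes. Hence
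\[
\E\prod_{t=1}^m\sqrt{\frac{\bP(a_t)}{\bQ(a_t)}}=\bm{\mu}^\top\bm{S}^m\bm{1}
\leq\sqrt n\sum_{k=0}^{n-1}(m\sqrt n)^ke^{-\epsilon(m-k)}\leq(enm)^ne^{-\epsilon m}\leq e^{nL-\epsilon m}.
\]
By Markov's inequality, with probability at least $1-e^{-3}$,
\begin{equation}
\label{eq:llr}
\sum_{t=1}^m\log\frac{\bQ(a_t)}{\bP(a_t)}\geq2\epsilon m-2nL-6 .
\end{equation}

Let $\kappa(a)$ be the indicator that $\bQ(a)>16\bP(a)$, and let $K=\sum_t\kappa(a_t)$ count the truncated steps. The quantity $\bQ(a)2^{\kappa(a)}f(a)^{-1/2}$ equals either $\bQ(a)/2$ or $\sqrt{\bP(a)\bQ(a)}$. It is therefore at most the corresponding entry of the transition matrix $(\bP+\bQ)/2$. Summing over paths gives $\E[2^Ke^{-F/2}]\leq1$. So, with probability at least $1-e^{-3}$, we have $K\leq2K\log2\leq F+6$.

Both events hold with probability at least $1-2e^{-3}\geq1-e^{-2}$. If in addition no step is rare, every term in \eqref{eq:llr} is at most $L$, so the sum there is at most $F+KL\leq F+(F+6)L$. Rearranging gives $F\geq2\epsilon m/(1+L)-2n-6\geq\epsilon m/L-8n$.
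\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\textbf{Case 1: } $\bQ=\bP$. Each step is rare with probability at most $1/(16m)$. By Lemma~\ref{lem:avg} and a union bound, the test rejects with probability at most $1/8$.

\medskip
\noindent\textbf{Case 2: } $\dist(\bP,\bQ)\geq\epsilon$. Apply Lemma~\ref{lem:ratio} with $\theta=0$ in the symmetric setting, and Lemma~\ref{lem:general} in the general one. With probability at least $1-e^{-2}$, either some step is rare or $F\geq492nH$. By Lemma~\ref{lem:avg}, with probability at least $1-e^{-2}-3/16>2/3$, either some step is rare or $\widehat Z\geq m+136nH$. In both events the test rejects. \qed

\end{document}
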